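\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Norm Attainment and FDI $C^*$-algebras]{A Short Proof of the Courtney--Shulman Characterization of FDI $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05}

\keywords{FDI, RFD, Kadison transitivity}

\begin{abstract}
Courtney and Shulman showed that three properties of a $C^*$-algebra coincide: its irreducible representations are all finite-dimensional; each of its elements is normed by a finite-dimensional representation; none of its subquotients is a simple infinite-dimensional AF-algebra. Their proof rests on the Glimm--Sakai theorem and on the projectivity of AF-telescopes. We give a short proof that uses neither. Functional calculus and Kadison transitivity for a pair of vectors produce one sequence of contractions, from which both the required element and the required subquotient can be read off.
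\end{abstract}

\maketitle

\section{Introduction}

How much of a $C^*$-algebra can be seen in its finite-dimensional representations? If these representations separate points, the algebra is called {\it residually finite-dimensional} (RFD), and they recover the norm of each element as a supremum. A stronger requirement is that every irreducible representation be finite-dimensional. Following \cite{CS}, an algebra with this property is called {\it FDI}.

The full $C^*$-algebra of the free group $\mathbb{F}_2$ is RFD but not FDI, by work of Choi \cite{C}. Fritz, Netzer and Thom \cite{FNT} found that the supremum is nevertheless a maximum on the dense subalgebra $\mathbb{CF}_2$. Courtney and Shulman then determined when it is a maximum everywhere. By \cite[Theorem 4.4]{CS}, this happens exactly for FDI algebras, and these are also exactly the algebras without a simple infinite-dimensional AF subquotient.

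Their argument has two deep ingredients. Given an algebra that is not FDI, they separate the type I case from the non-type I case, and in the latter they obtain the CAR algebra as a subquotient from the theorem of Glimm and Sakai \cite{G, S}. They then lift an element from the mapping telescope of the AF subquotient, using the projectivity theorem of Loring and Pedersen \cite{LP} and an analysis of the irreducible representations of the telescope. Later papers such as \cite{CR, CT} quote the result from \cite{CS}, and we know of no other proof.

In Section \ref{main}, we prove the theorem for arbitrary $C^*$-algebras, unital or not and separable or not, without either ingredient and without a division into cases (Theorem \ref{FDI}). An infinite-dimensional irreducible representation yields contractions $x_1,x_2,\ldots$ with mutually orthogonal ranges, which act on some orthonormal sequence as a column of matrix units (Lemma \ref{column}). The algebra they generate therefore maps onto the compact operators. A finite-dimensional space has room for only finitely many nonzero orthogonal ranges, so no finite-dimensional representation norms $\sum_n 2^{-n}x_n^*x_n$. The standard facts that we need are collected in Section \ref{prelim}.

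In Section \ref{growth}, we apply functional calculus to this one element to prescribe infinitely many finite-dimensional norms at once (Corollary \ref{prescribe}). This extends \cite[Theorem 5.7]{CS}, where finitely many are prescribed.

The device behind Lemma \ref{column}, placing a transitivity element between two orthogonal positive elements, is classical and is familiar from Glimm's work \cite{G}. The closest statement we know is its finite counterpart: on any finite-dimensional subspace of an irreducible representation, some subalgebra acts as the full matrix algebra (see \cite[Theorem 6.4]{Bice}). Contractions with orthogonal ranges also appear as generators of cones over matrix algebras in \cite{L}, and Kadison transitivity is used for a different characterization of FDI algebras in \cite{ST}. Our observation is that one self-adjoint element with infinite spectrum supplies all the orthogonality at the outset. Transitivity can then be applied to each pair of vectors independently, and the resulting column proves the whole theorem.

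\section{Preliminaries}\label{prelim}

\subsection{Irreducible Representations}

Representations may be degenerate, but irreducible representations are nonzero. A {\it subquotient} of $A$ is a quotient of a $C^*$-subalgebra of $A$. We write $\tilde A$ for $A$ if $A$ is unital and for its unitization otherwise, and we extend irreducible representations unitally to $\tilde A$.

Apart from the basic theory, we use two textbook results. The first is the usual consequence of the GNS construction for pure states.

\begin{theorem}[{\cite[Theorem 5.1.12]{M}}]\label{pure}
Each nonzero element $a$ of a $C^*$-algebra satisfies $\|\pi(a)\|=\|a\|$ for some irreducible representation $\pi$.
\end{theorem}

The second is Kadison's transitivity theorem, in its two-vector form.

\begin{theorem}[\cite{Kad}, \cite{GK}; see {\cite[Theorem 5.2.2]{M}}]\label{transitivity}
If $(\pi,\mathcal{H})$ is an irreducible representation of $A$ and $\xi,\eta\in\mathcal{H}$ are unit vectors, then $\pi(u)\xi=\eta$ for some unitary $u\in\tilde A$.
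\end{theorem}

To obtain this from the self-adjoint form of the theorem, take a self-adjoint operator $T$ on $\operatorname{span}\{\xi,\eta\}$ with $e^{iT}\xi=\eta$, take $s=s^*\in A$ such that $\pi(s)$ agrees with $T$ on this span, and put $u=e^{is}$.

\subsection{Elements with Infinite Spectrum}

Every infinite-dimensional $C^*$-algebra has a self-adjoint element with infinite spectrum; this goes back to Kaplansky \cite{Kap}. We include a proof of the case we need.

\begin{lemma}\label{spectrum}
If $(\pi,\mathcal{H})$ is an infinite-dimensional irreducible representation of $A$, then $\pi(h)$ has infinite spectrum for some $h=h^*\in A$.
\end{lemma}

\begin{proof}
Suppose not. Each self-adjoint element of $B=\pi(\tilde A)$ has the form $\pi(h)+t1$ with $h=h^*\in A$ and $t\in\mathbb{R}$. Hence it has finite spectrum, and its spectral projections lie in $B$.

Let $p\in B$ be a projection of infinite rank. Theorem \ref{transitivity}, applied to two orthonormal vectors in $p\mathcal{H}$, shows that $pBp\neq\mathbb{C}p$. So $pBp$ contains a self-adjoint element that is not a multiple of $p$, and a spectral projection of this element splits $p$ into two nonzero projections in $B$. One of the two has infinite rank. Starting from $p=1$ and repeatedly splitting a summand of infinite rank, we get nonzero, mutually orthogonal projections $q_1,q_2,\ldots\in B$. Then $\sum_n 2^{-n}q_n\in B$ has infinite spectrum, a contradiction.
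\end{proof}

\section{The Characterization of FDI $C^*$-algebras}\label{main}

The following lemma contains the only construction in the proof.

\begin{lemma}\label{column}
Let $(\pi,\mathcal{H})$ be an infinite-dimensional irreducible representation of $A$. There are contractions $x_1,x_2,\ldots\in A$ and an orthonormal sequence $\xi_1,\xi_2,\ldots\in\mathcal{H}$ such that
\begin{equation}\label{orth}
x_m^*x_n=0 \qquad (m\neq n)
\end{equation}
and
\begin{equation}\label{units}
\pi(x_n)\xi_k=\delta_{k1}\,\xi_n,\qquad \pi(x_n^*)\xi_k=\delta_{kn}\,\xi_1 \qquad (k,n\geq 1).
\end{equation}
\end{lemma}

\begin{proof}
Take $h$ as in Lemma \ref{spectrum}, and pick a strictly monotone sequence $(t_n)$ of nonzero points in the spectrum of $\pi(h)$. Choose continuous functions $f_n:\mathbb{R}\to[0,1]$ with disjoint supports such that $f_n(0)=0$ and $f_n=1$ on an open interval $U_n$ around $t_n$. Put $a_n=f_n(h)\in A$. The spectral subspace of $\pi(h)$ for $U_n$ is nonzero; let $\xi_n$ be a unit vector in it. The $U_n$ are disjoint, so the $\xi_n$ are orthonormal, and
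$$a_ma_n=0\quad(m\neq n),\qquad \pi(a_n)\xi_k=\delta_{kn}\,\xi_n.$$
By Theorem \ref{transitivity}, there are unitaries $u_n\in\tilde A$ with $\pi(u_n)\xi_1=\xi_n$, and hence $\pi(u_n^*)\xi_n=\xi_1$. Define
$$x_n=a_nu_na_1\in A.$$
These are contractions, and $x_m^*x_n=a_1u_m^*a_ma_nu_na_1=0$ for $m\neq n$. Applying the three factors of $x_n$, or of $x_n^*=a_1u_n^*a_n$, to $\xi_k$ in turn gives (\ref{units}).
\end{proof}

We can now prove the theorem. Conditions (i)--(iii) are those of \cite[Theorem 4.4]{CS}. We add (iv) because it is what the construction delivers.

\begin{theorem}\label{FDI}
For a $C^*$-algebra $A$, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] Every irreducible representation of $A$ is finite-dimensional.
\item[(ii)] Every $a\in A$ satisfies $\|\rho(a)\|=\|a\|$ for some finite-dimensional representation $\rho$ of $A$.
\item[(iii)] No subquotient of $A$ is a simple infinite-dimensional AF-algebra.
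\item[(iv)] No subquotient of $A$ is isomorphic to $K(\ell^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). As in \cite{CS}, this is immediate from Theorem \ref{pure}.

(ii)$\Rightarrow$(i). Suppose that $A$ has an infinite-dimensional irreducible representation $\pi$. With $x_n$ and $\xi_n$ as in Lemma \ref{column}, put
\begin{equation}\label{element}
a=\sum_{n=1}^\infty 2^{-n}x_n^*x_n.
\end{equation}
Then $\|a\|\leq 1$, and $\pi(a)\xi_1=\xi_1$ by (\ref{units}), so $\|a\|=1$. Let $\rho$ be a representation of dimension $d<\infty$. By (\ref{orth}), the operators $\rho(x_n)$ have mutually orthogonal ranges, so at most $d$ of them are nonzero. Therefore
\begin{equation}\label{bound}
\|\rho(a)\|\leq 2^{-1}+\cdots+2^{-d}=1-2^{-d}<\|a\|,
\end{equation}
and (ii) fails.

(i)$\Rightarrow$(iii). Condition (i) passes to quotients, and condition (ii) passes to $C^*$-subalgebras by restriction of representations. We have just seen that the two are equivalent, so every subquotient of $A$ satisfies (i). An irreducible representation of a simple $C^*$-algebra is faithful, so every simple subquotient of $A$ is finite-dimensional.

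(iii)$\Rightarrow$(iv). The algebra $K(\ell^2)$ is simple, infinite-dimensional and AF.

(iv)$\Rightarrow$(i). Suppose again that $A$ has an infinite-dimensional irreducible representation $\pi$, and take $x_n$ and $\xi_n$ as in Lemma \ref{column}. Let $A_0=C^*(x_1,x_2,\ldots)$, and let $\mathcal{L}$ be the closed span of the $\xi_n$. By (\ref{units}), $\mathcal{L}$ is invariant under $\pi(A_0)$, and the $*$-homomorphism $b\mapsto\pi(b)|_{\mathcal{L}}$ on $A_0$ sends $x_n$ to the matrix unit $e_{n1}$ for the basis $(\xi_k)$. Its image is the $C^*$-algebra generated by the $e_{n1}$. Since $e_{m1}e_{n1}^*=e_{mn}$, this is $K(\mathcal{L})\cong K(\ell^2)$, and (iv) fails.
\end{proof}

\begin{remark}
The companion result \cite[Theorem 3.2]{CS} says that a family $\mathcal{F}$ of representations is separating exactly when the elements normed by a member of $\mathcal{F}$ are dense. In particular, $A$ is RFD exactly when the elements normed in finite dimensions are dense. Its proof in \cite{CS}, based on a truncation from \cite{AP}, is already elementary, and we recall it for completeness.

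If those elements are dense, then the continuous seminorm $\sup_{\rho\in\mathcal{F}}\|\rho(\cdot)\|$ equals the norm on a dense set, hence everywhere, so $\mathcal{F}$ is separating. Conversely, if $\mathcal{F}$ is separating, then $\bigoplus_{\rho\in\mathcal{F}}\rho$ is isometric. Given $a\neq0$, we can thus choose $\rho\in\mathcal{F}$ with $r=\|\rho(a)\|$ positive and as close to $\|a\|$ as we wish. Put $g(t)=1-r/\max(r,t)$ and $b=a-ag(|a|)$. Since $g$ vanishes on $[0,r]$, we have $\rho(b)=\rho(a)$. Moreover $|b|=\min(|a|,r)$ and $|a-b|=(|a|-r)_+$. Hence $\|b\|=r=\|\rho(b)\|$ and $\|a-b\|=\|a\|-r$.
\end{remark}

\section{Prescribing Finite-Dimensional Norms}\label{growth}

For $b\in A$ and $d\in\mathbb{N}$, let $\|b\|_{\mathbb{M}_d}$ be the supremum of $\|\rho(b)\|$ over the representations $\rho$ of dimension at most $d$. The estimate (\ref{bound}) is uniform in $\rho$, and this has the following consequence.

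\begin{corollary}\label{prescribe}
Let $A$ be RFD but not FDI. There are integers $d_1<d_2<\cdots$ with the following property. For every bounded sequence $0\leq\lambda_1\leq\lambda_2\leq\cdots$, some positive $b\in A$ satisfies $\|b\|_{\mathbb{M}_{d_k}}=\lambda_k$ for all $k$ and $\|b\|=\lim_k\lambda_k$.
\end{corollary}

\begin{proof}
Let $a$ be the element (\ref{element}), and put $\mu_d=\|a\|_{\mathbb{M}_d}$. The sequence $(\mu_d)$ is nondecreasing. It stays below $1$ by (\ref{bound}), and it tends to $1$ because $A$ is RFD. So we can choose $d_1<d_2<\cdots$ with $0<\mu_{d_1}<\mu_{d_2}<\cdots$.

Given $(\lambda_k)$, linear interpolation yields a continuous nondecreasing function $f$ on $[0,1]$ with $f(0)=0$, $f(\mu_{d_k})=\lambda_k$ and $f(1)=\lim_k\lambda_k$. Put $b=f(a)$. Then $\|\rho(b)\|=f(\|\rho(a)\|)$ for every representation $\rho$. Taking suprema gives $\|b\|_{\mathbb{M}_{d_k}}=f(\mu_{d_k})=\lambda_k$ and $\|b\|=f(1)$.
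\end{proof}

\end{document}
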